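\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\G}{\mathcal G}

\title{Sharp bounds on the fractional chromatic number of $K_\Delta$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected $K_\Delta$-free graph with maximum degree at most $\Delta$. We prove that $\chi_f(G)\le\Delta-\frac13$ for $\Delta\in\{4,5\}$, unless $G$ is $C_8^2$ or $C_5\boxtimes K_2$, and that $\chi_f(G)\le\Delta-\frac12$ for $\Delta\ge6$. These bounds are best possible for $4\le\Delta\le8$. They improve the bound $\Delta-\frac18$ of Hu and Peng, and confirm a conjecture of King, Lu, and Peng and a conjecture of Edwards and King.
\end{abstract}

\section{Introduction}

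By Brooks' Theorem, a $K_{\Delta+1}$-free graph with maximum degree $\Delta\ge3$ is $\Delta$-colorable. Borodin and Kostochka \cite{BK} predicted that excluding $K_\Delta$ saves another color.

\begin{conjecture}\label{bk}
Every $K_\Delta$-free graph with maximum degree $\Delta\ge9$ is $(\Delta-1)$-colorable.
\end{conjecture}

Reed \cite{Reed} proved this for $\Delta\ge10^{14}$, and a recent preprint of Chen \cite{Chen} lowers the threshold to $750$. We study the fractional version of the problem, which is of interest for small $\Delta$ as well.

The \emph{fractional chromatic number} $\chi_f(G)$ is the least $r$ for which some random independent set contains each vertex with probability at least $1/r$. In particular, $\chi_f(G)\ge|V(G)|/\alpha(G)$. The graph $C_n^2$ is obtained from the cycle $C_n$ by joining vertices at distance two. The strong product $C_n\boxtimes K_t$ is obtained by replacing each vertex of $C_n$ with a $t$-clique and joining consecutive cliques completely. The graphs $C_8^2$ and $C_5\boxtimes K_2$ are $K_\Delta$-free and have $\chi_f=\Delta$, for $\Delta=4$ and $\Delta=5$ respectively. Let
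\[
f(\Delta)=\inf_G\{\Delta-\chi_f(G)\},
\]
where $G$ ranges over all other connected $K_\Delta$-free graphs with maximum degree at most $\Delta$.

Dvo\v r\'ak, Sereni, and Volec \cite{DSV} showed that $f(3)=\frac15$. For $\Delta\ge4$, King, Lu, and Peng \cite{KLP} obtained $f(\Delta)\ge\frac2{67}$ and conjectured that $f(4)=f(5)=\frac13$. Edwards and King \cite{EK} improved the lower bound for $\Delta\ge6$; their bound is about $0.13$ at $\Delta=9$ and about $0.2$ at $\Delta=1000$. They conjectured that $f(6)=f(7)=f(8)=\frac12$. Hu and Peng \cite{HP} then proved $f(\Delta)\ge\frac18$ for all $\Delta\ge4$. We prove both conjectures.

\begin{theorem}\label{main}
Let $G$ be a connected $K_\Delta$-free graph with maximum degree at most $\Delta$.
\begin{enumerate}
\item[(i)] If $\Delta\in\{4,5\}$, then $\chi_f(G)\le\Delta-\frac13$ unless $G=C_8^2$ or $G=C_5\boxtimes K_2$.
\item[(ii)] If $\Delta\ge6$, then $\chi_f(G)\le\Delta-\frac12$.
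\end{enumerate}
\end{theorem}

Known examples \cite{EK} show that the theorem is sharp for $4\le\Delta\le8$. The graphs $C_{11}^2$ and $C_7\boxtimes K_2$ have $11$ and $14$ vertices and independence number $3$. Replacing the vertices of $C_5$ by cliques of sizes $(3,2,2,2,2)$, $(3,3,2,3,2)$, or $(3,3,3,3,3)$ gives examples for $\Delta=6,7,8$ with $2\Delta-1$ vertices and independence number $2$. Hence
\[
f(4)=f(5)=\tfrac13\qquad\text{and}\qquad f(6)=f(7)=f(8)=\tfrac12 .
\]
For $9\le\Delta<750$, Theorem \ref{main} improves the known bounds, but we do not reach the value $f(\Delta)=1$ predicted by Conjecture \ref{bk}.

It also follows that every connected $K_4$-free graph other than $C_8^2$, with $n$ vertices and maximum degree at most $4$, has an independent set of size at least $3n/11$. For $4$-regular graphs, Locke and Lou \cite{LL} had obtained $(7n-4)/26$.

Our main tool is a random independent set of maximum weight, supplied by linear programming duality. Counting the vertices with exactly one neighbor in a maximum independent set is the idea behind Fajtlowicz's bound $\alpha\ge2n/(\Delta+\omega+1)$ \cite{Faj} and its fractional version \cite{MR}. We also exploit vertices with two such neighbors. The reductions in Section 3 identify vertices, add edges, and apply Hall's Theorem, as in \cite{EK,HP,KLP}. From those papers we use two lemmas without proof, Lemmas \ref{klp} and \ref{ek} below.

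Section 2 derives Theorem \ref{main} from two technical lemmas, which are proved in Sections 3 and 4.

\section{Proof of Theorem \ref{main}}

\begin{lemma}[King, Lu, and Peng \cite{KLP}]\label{klp}
We have $f(5)\ge\min\{f(4),\frac13\}$, and $f(\Delta)\ge\min\{f(\Delta-1),\frac12\}$ for $\Delta\ge6$.
\end{lemma}

It therefore suffices to treat $\Delta=4$ and $\Delta=6$. In both cases we apply the following fact to a minimum counterexample.

\begin{fact}\label{dual}
Suppose that $\chi_f(G-v)<\chi_f(G)$ for every vertex $v$, and let $p=1/\chi_f(G)$. Then there are positive vertex weights $w$ and a random independent set $I$ such that $I$ always has maximum weight and $\Pr(v\in I)=p$ for every $v$.
\end{fact}

\begin{proof}
Let $w$ be an optimal fractional clique, that is, an optimal solution of the dual of the linear program for $\chi_f$. If $w(v)=0$, then $\chi_f(G-v)\ge\chi_f(G)$. So $w$ is positive. By complementary slackness, an optimal fractional coloring uses only independent sets of maximum weight and covers every vertex exactly once. Normalize it to a probability distribution.
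\end{proof}

Given an independent set $I$ of maximum weight, let $j(v)=|N(v)\cap I|$. Then $j(v)\ge1$ for $v\notin I$. For $z\in I$, let $A_z$ be the set of vertices whose only neighbor in $I$ is $z$. The \emph{cost} of an independent set $R\subseteq A_z$ is $c_z(R)=w(z)-w(R)$. Costs are nonnegative, since $z$ can be replaced by $R$. Similarly, if $N(b)\cap I=\{z,z'\}$, $R\subseteq A_z$, $R'\subseteq A_{z'}$, and $R\cup R'\cup\{b\}$ is independent, then
\begin{equation}\label{exchange}
w(b)\le c_z(R)+c_{z'}(R').
\end{equation}

\subsection*{The case $\Delta=4$}

Let $\G$ be the class of graphs with maximum degree at most $4$ that contain neither $K_4$ nor $C_8^2$ as a subgraph. Note that in a graph with maximum degree at most $4$, a copy of $C_8^2$ is a whole component. Suppose that some $G\in\G$ has $\chi_f(G)>11/3$, and choose $G$ with as few vertices as possible.

A \emph{diamond} consists of an edge, its \emph{spine}, and two common neighbors of its ends, its \emph{tips}. We prove the next lemma in Section 3.

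\begin{lemma}\label{diamond}
The graph $G$ contains no diamond.
\end{lemma}

\begin{lemma}\label{four}
Let $I$ be an independent set of $G$ of maximum weight, and let $A=\{v:j(v)=1\}$ and $B=\{v:j(v)=2\}$. Then $2w(A)+w(B)\le4w(I)$.
\end{lemma}

\begin{proof}
By Lemma \ref{diamond}, the edges inside any neighborhood form a matching. For $z\in I$, let $B_z=B\cap N(z)$, so that $|A_z|+|B_z|\le4$. For $b\in B_z$, define $\ell(z,b)$ as follows.
\begin{itemize}
\item If $A_z$ spans an edge, fix one such edge $a_1a_2$ with $w(a_1)\ge w(a_2)$, and put $\ell(z,b)=w(a_2)$.
\item If $A_z=\{a\}$ and $ab\notin E(G)$, put $\ell(z,b)=w(a)/2$.
\item Otherwise, put $\ell(z,b)=0$.
\end{itemize}
We first show that if $N(b)\cap I=\{z,z'\}$, then
\begin{equation}\label{edge}
w(b)\le\bigl(w(z)-\ell(z,b)\bigr)+\bigl(w(z')-\ell(z',b)\bigr).
\end{equation}
There is a set $R'\subseteq A_{z'}$ with $|R'|\le1$ and $w(R')\ge\ell(z',b)$ that contains no neighbor of $b$. If $\ell(z,b)=0$, apply \eqref{exchange} with $R=\emptyset$. If the first rule applies at $z$, then $b$ is adjacent to neither $a_1$ nor $a_2$, and no vertex of $R'$ is adjacent to both. So \eqref{exchange} applies with $R=\{a_1\}$ or $R=\{a_2\}$. By symmetry, it remains to consider the case where the second rule applies at both $z$ and $z'$. Then we average \eqref{exchange} over $(R,R')=(A_z,\emptyset)$ and $(\emptyset,A_{z'})$.

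Next we show that every $z\in I$ satisfies
\begin{equation}\label{token}
2w(A_z)+\sum_{b\in B_z}\bigl(w(z)-\ell(z,b)\bigr)\le4w(z).
\end{equation}
Suppose that $A_z$ is independent. Then $w(A_z)\le w(z)$, so \eqref{token} holds if $|B_z|\le2$ or $A_z=\emptyset$. Otherwise $A_z=\{a\}$ and $|B_z|=3$. At least two vertices of $B_z$ are not adjacent to $a$, so the left side is at most $2w(a)+3w(z)-w(a)\le4w(z)$.

Suppose that $A_z$ spans the edge $a_1a_2$. As $A_z$ is a union of two independent sets, \eqref{token} holds if $B_z=\emptyset$. Otherwise $|A_z|\le3$ and $A_z\setminus\{a_2\}$ is independent. Since $|B_z|\le2$, the left side is at most $2(w(z)+w(a_2))+2(w(z)-w(a_2))=4w(z)$.

Summing \eqref{token} over $z\in I$ and using \eqref{edge} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\Delta=4$]
Take $w$, $I$, and $p$ from Fact \ref{dual}. Every vertex $v$ satisfies
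\[
2\cdot\mathbf 1_{v\in A}+\mathbf 1_{v\in B}\ge3\cdot\mathbf 1_{v\notin I}-j(v),
\]
and the right side has expectation at least $3(1-p)-4p$. Multiply by $w(v)$, sum over $v$, and apply Lemma \ref{four}. This gives $3-7p\le4p$. Thus $\chi_f(G)=1/p\le11/3$, a contradiction.
\end{proof}

\subsection*{The case $\Delta=6$}

Now let $G$ be a $K_6$-free graph with maximum degree at most $6$ and $\chi_f(G)>11/2$, with as few vertices as possible. By Brooks' Theorem, its maximum degree is $6$. The following is the case $\Delta=6$, $\epsilon=\frac12$ of \cite[Lemma 7 in the arXiv version]{EK}.

\begin{lemma}[Edwards and King]\label{ek}
The $5$-cliques of this minimum counterexample $G$ are pairwise disjoint, and no vertex outside a $5$-clique has more than one neighbor in it.
\end{lemma}

Take $w$ and $p<2/11$ from Fact \ref{dual}. A vertex in a $5$-clique is a \emph{clique vertex}, and all other vertices are \emph{plain}. A clique vertex has four \emph{mates} in its $5$-clique and at most two \emph{outer} neighbors. A clique vertex $y$ is \emph{special} if it has two outer neighbors, and these are plain, adjacent to each other, and each of weight at most $w(y)$.

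Put $M(v)=12$ for plain vertices, $M(v)=10$ for special vertices, and $M(v)=8$ for the other clique vertices. Given an independent set $I$ of maximum weight, put $\phi(v)=0$ for $v\in I$, and define $\phi(v)$ for $v\notin I$ by the following table. A dash marks an impossible case.
\begin{center}
\begin{tabular}{l|ccc}
 &$j(v)=1$&$j(v)=2$&$j(v)\ge3$\\ \hline
$v$ is plain&4&0&0\\
$I$ meets the $5$-clique of $v$&2&1&0\\
$I$ misses the $5$-clique of $v$, and $v$ is not special&3&2&--\\
$I$ misses the $5$-clique of $v$, and $v$ is special&7&--&--
\end{tabular}
\end{center}
We prove the next lemma in Section 4.

\begin{lemma}\label{six}
Every independent set $I$ of maximum weight satisfies
\[
\sum_{v}\phi(v)w(v)\le\sum_{z\in I}M(z)w(z).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} for $\Delta=6$]
Let $I$ be the random set from Fact \ref{dual}. If $v$ is plain, then $\phi(v)\ge8\cdot\mathbf 1_{v\notin I}-4j(v)$, so $\mathbb E\phi(v)-M(v)p\ge8-44p$. If $v$ lies in a $5$-clique $K$ and is not special, then
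\[
\phi(v)=4\cdot\mathbf 1_{v\notin I}-2\,|I\cap(K\setminus\{v\})|-|I\cap(N(v)\setminus K)|,
\]
so $\mathbb E\phi(v)-M(v)p\ge(4-14p)-8p=4-22p$. If $v$ is special, then $\phi(v)$ has the additional term $4\cdot\mathbf 1_{I\cap K=\emptyset}$, whose expectation is $4(1-5p)$. In this case $\mathbb E\phi(v)-M(v)p\ge8-44p$.

Since $p<2/11$, we have $\mathbb E\phi(v)>M(v)p$ for every $v$. Taking expectations in Lemma \ref{six} gives a contradiction.
\end{proof}

\section{Proof of Lemma \ref{diamond}}

In this section, $G$ is the minimum counterexample for $\Delta=4$. A \emph{coloring} $\psi$ assigns to each vertex a subset of $[0,11)$ of measure $3$, with adjacent vertices receiving disjoint sets. All sets are finite unions of intervals with rational endpoints. We write $|S|$ for the measure of $S$, and ``$k$ colors'' means a set of measure $k$. A graph has a coloring if and only if its fractional chromatic number is at most $11/3$. Thus every graph in $\G$ with fewer vertices than $G$ has a coloring.

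In a partial coloring, $L(v)$ denotes the set of colors used on no neighbor of $v$. The other colors are \emph{blocked} at $v$. We use three standard observations.
\begin{itemize}
\item By Hall's Theorem, the vertices of a clique can be given disjoint subsets of their lists, of prescribed sizes, provided that the union of any subfamily of lists is at least as large as the sum of the corresponding sizes.
\item Colorings of the same graph can be \emph{averaged}, by scaling them onto disjoint subintervals of equal length. This averages the measures of all unions and intersections of color sets.
\item The graph $G$ has no clique cutset, since colorings of the pieces could be permuted to agree on the clique.
\end{itemize}

\begin{fact}\label{c8}
For every edge $e$ of $C_8^2$, the graph $C_8^2-e$ has a coloring in which the ends of $e$ share exactly $2$ colors.
\end{fact}

\begin{proof}
Label the vertices $1,\dots,8$ cyclically. By symmetry, $e=12$ or $e=13$. Give one color to each independent set in the appropriate list:
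\begin{align*}
e=12:&\quad 125,\ 126,\ 14,\ 27,\ 38,\ 36,\ 36,\ 47,\ 47,\ 58,\ 58;\\
e=13:&\quad 136,\ 136,\ 14,\ 25,\ 26,\ 27,\ 38,\ 47,\ 47,\ 58,\ 58.\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{noc8}
The graph $G$ contains no $C_8^2-e$.
\end{claim}

\begin{proof}
Such a subgraph is induced, and it has at most two outside edges, both at ends of $e$. Color it by Fact \ref{c8}, and color the rest of $G$ separately. The ends of $e$ use $4$ colors and their outside neighbors use at most $6$. After permuting colors, these two sets are disjoint, and $G$ is colored.
\end{proof}

\begin{claim}\label{triangle}
Let $T$ be a triangle in a graph $H$ with maximum degree at most $4$. Let $F\in\G$ be an induced subgraph of $H-T$ with fewer vertices than $G$. Suppose that each vertex of $T$ has at most one neighbor in $F$, and that no vertex of $F$ is adjacent to all of $T$. Then $F$ has a coloring in which at most $1$ color is blocked at all three vertices of $T$.
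\end{claim}

\begin{proof}
We may assume that the vertices of $T$ have neighbors $x,y,z$ in $F$. We need $|\psi(x)\cap\psi(y)\cap\psi(z)|\le1$. If two of them coincide, say $x=y\ne z$, then $x$ has degree at most $2$ in $F$. In any coloring, $|L(x)|\ge5$, so we can recolor $x$ to share at most $1$ color with $z$.

Now let $x,y,z$ be distinct. Each has degree at most $3$ in $F$. We are done if two of them are adjacent, or can be joined without leaving $\G$. Suppose otherwise. If $F+xy$ contains $C_8^2$, then this is a component avoiding $z$. In that case $xz$ is a bridge of $F+xz$, so $F+xz\in\G$, a contradiction. By symmetry, each pair among $x,y,z$ is the pair of tips of a diamond in $F$.

The spines for $\{x,y\}$ and $\{x,z\}$ both lie in $N_F(x)$, so they share a vertex. If they were different, this vertex would have degree at least $5$. Hence some edge $uv$ has common neighbors $x,y,z$. Color $F-\{u,v,x,y,z\}$. The lists of $x,y,z$ have size at least $8$, so any two share at least $5$ colors. Give each of the three pairs $3/2$ colors from the intersection of its lists, choosing the three sets to be disjoint. This colors $x,y,z$ with $9/2$ colors, none common to all three, and leaves enough colors for $u$ and $v$.
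\end{proof}

\begin{claim}\label{soft}
Let $H$ have maximum degree at most $4$ and fewer vertices than $G$. If $e=xy$ is an edge with $H-e\in\G$, then $H-e$ has a coloring with $|\psi(x)\cap\psi(y)|\le2$.
\end{claim}

\begin{proof}
This is clear if $H\in\G$, and it follows from Fact \ref{c8} if $H$ contains $C_8^2$. Otherwise $e$ lies in a $4$-clique $K=\{x,y,a,b\}$. Apply Claim \ref{triangle} to $F=H-K$ twice, with the triangles $xab$ and $yab$, and average the two colorings. All four lists have size at least $8$. Their union has size at least $10$, and the union over either triangle has size at least $11-(1+3)/2=9$.

Give $x$ and $y$ a set $S\subseteq L(x)\cap L(y)$ of $2$ colors, and remove $S$ from all four lists. The three bounds above become $6$, $8$, and $7$. By Hall's Theorem, we can give $x,y,a,b$ further disjoint sets of sizes $1,1,3,3$.
\end{proof}

\begin{claim}\label{book}
The ends of an edge of $G$ have at most two common neighbors.
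\end{claim}

\begin{proof}
Suppose that the edge $uv$ has common neighbors $x,y,z$. They are pairwise nonadjacent. Let $F=G-\{u,v,x,y,z\}$. In any coloring of $F$, the lists of $x,y,z$ have size at least $5$.

We first show that the coloring extends to $G$ if every two of these lists share at least $1$ color. Let $\tau$ be the size of their common intersection. For $i=1,2,3$, let $n_i$ measure the colors that lie in the lists of the $i$th pair and not in the third list. Then $n_i\ge1-\tau$ and $n_1+n_2+n_3+2\tau\ge15-11=4$. If $\tau\ge2$, give $2$ common colors to $x,y,z$. Otherwise, choose $s_i$ with
\[
\max\{0,1-\tau\}\le s_i\le n_i\qquad\text{and}\qquad s_1+s_2+s_3=4-2\tau.
\]
Give the $\tau$ common colors to all three vertices, and give the $i$th pair $s_i$ of its $n_i$ colors. No vertex receives more than $\tau+(4-2\tau)-(1-\tau)=3$ colors. In either case, complete the colors of $x,y,z$ from their lists. They use at most $9-4=5$ colors, leaving $6$ for $u$ and $v$.

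Let $F_{xy}$ be obtained from $G-\{u,v,z\}$ by identifying $x$ and $y$, and define $F_{xz}$ and $F_{yz}$ similarly. These graphs have maximum degree at most $4$. A coloring of $F_{xy}$ gives a coloring of $F$ with $|L(x)\cap L(y)|\ge3$. If all three graphs lie in $\G$, averaging gives a coloring of $F$ that extends. So we may assume that $F_{xy}\notin\G$.

If $F_{xy}$ contains $C_8^2$, then $\{u,v\}$ separates $x$ from $z$ in $G$, which is impossible. Thus $F_{xy}$ contains $K_4$, so $F$ has a triangle $T$ each of whose vertices is adjacent to $x$ or $y$. Color $F-T$ using Claim \ref{triangle}. Together, $x,y,z$ have at most three neighbors in $F-T$, so some set $S$ of $1$ color is blocked at none of them. After removing $S$, the lists on $T$ have size at least $7$ and their union has size at least $9$. By Hall's Theorem, we can color $T$ avoiding $S$. Now $S\subseteq L(x)\cap L(y)\cap L(z)$, so the coloring extends to $G$, a contradiction.
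\end{proof}

\begin{claim}\label{next}
Let $D$ be a diamond in $G$ with spine $uv$. Then $u$ and $v$ have neighbors $u'$ and $v'$ outside $D$, and these are the tips of a diamond disjoint from $D$. Moreover, one of $u',v'$ is adjacent to a tip of $D$.
\end{claim}

\begin{proof}
Let $x,y$ be the tips of $D$. If $u'$ and $v'$ both exist, they are distinct by Claim \ref{book}. In a coloring of $G-\{u,v\}$, put $s=|\psi(x)\cap\psi(y)|$ and $t=|\psi(u')\cap\psi(v')|$, with $t=0$ if $u'$ or $v'$ does not exist. Then $|L(u)|,|L(v)|\ge2+s$ and $|L(u)\cup L(v)|\ge5+s-t$. By Hall's Theorem,
\begin{equation}\label{st}
\text{no coloring of $G-\{u,v\}$ has $s\ge t+1$.}
\end{equation}

Let $H$ be obtained from $G-\{u,v\}$ by identifying $x$ and $y$ to a vertex $z$. Let $H^+=H+u'v'$ if $u'$ and $v'$ exist and are nonadjacent, and let $H^+=H$ otherwise. Both graphs have maximum degree at most $4$. If $H\in\G$, then Claim \ref{soft} (or minimality, when $H^+=H$) gives $s=3$ and $t\le2$, contrary to \eqref{st}. So $H\notin\G$.

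Next, there is no edge $e$ at $z$ with $H^+-e\in\G$. Otherwise, Claim \ref{soft} gives a coloring of $H^+-e$ in which $1$ color of $z$ appears on no neighbor of $z$ in $H^+$. Give this color to both $x$ and $y$, and complete their colors greedily. Then $s\ge1$ and $t=0$, contrary to \eqref{st}.

The graph $H^+$ contains no $C_8^2$. Indeed, a copy avoiding $z$ is excluded by Claim \ref{noc8}. If a copy contains $z$, then by the preceding paragraph another component of $H^+$ contains $K_4$. This $K_4$ uses the new edge $u'v'$, so $\{u,v\}$ separates $x$ from $u'$ in $G$, which is impossible.

It follows that $H$ has a $K_4$ containing $z$. In other words,
\begin{equation}\label{moser}
\text{the tips of $D$ together dominate a triangle disjoint from $D$.}
\end{equation}
If every $K_4$ of $H^+$ contained $z$, there would be at most two of them, and deleting a suitable edge at $z$ would destroy them all. So some $K_4$ of $H^+$ avoids $z$. It uses the new edge, and hence $u',v'$ are the tips of a diamond $D'$ disjoint from $D$.

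Finally, \eqref{moser} holds for every diamond, and in particular for $D'$. So one of its tips, say $u'$, has two adjacent neighbors outside $D'$. One of them is $u$. The other is then one of $v,x,y$, and it is not $v$ by Claim \ref{book}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{diamond}]
Suppose that $G$ contains a diamond $D$. By Claim \ref{next}, we can label eight distinct vertices so that $D$ has spine $v_3v_4$ and tips $v_2,v_5$, a diamond $D'$ has spine $ab$ and tips $v_1,c$, and $v_1v_2,v_1v_3,v_4c\in E(G)$. All four neighbors of each of $v_1,v_3,v_4$ are now known.

Apply Claim \ref{next} to $D'$. The outside neighbors $a',b'$ of $a,b$ are the tips of a diamond $D''$ disjoint from $D'$. We may assume that $a'$ is adjacent to $v_1$ or $c$.

Suppose that $a'\in D$. Then $a'\in\{v_2,v_5\}$, and its only neighbors outside $D'$ are $v_3$ and $v_4$. These form the spine of $D''$, so $\{a',b'\}=\{v_2,v_5\}$. The eight vertices then span $C_8^2-v_5c$, in the cyclic order $v_1,\dots,v_5,c,b,a$ or $v_1,\dots,v_5,c,a,b$. This contradicts Claim \ref{noc8}.

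Thus $a'\notin D$, and $a'$ is adjacent to $c$. Since $v_3$ and $v_4$ are adjacent to neither $a'$ nor $b$, they are not in $D''$. Neither are $v_2$ and $v_5$, as they would have degree at least $5$. Let $X=V(D)\cup V(D')\cup\{a'\}$, and color $G-X$. Note that $b'\notin X$, and that the neighbors of $a'$ are $a$, $c$, and two vertices outside $X$.

Together, $v_2$ and $v_5$ have at most three neighbors outside $X$. Choose a set $Q\subseteq L(v_2)\cap L(v_5)$ of $2$ colors. Choose $Y$ with $Q\cap\psi(b')\subseteq Y\subseteq\psi(b')$ and $|Y|=2$. Since $|L(a')|\ge5$, we can color $a'$ avoiding $Y$. Then $\psi(a')\cap\psi(b')$ is contained in a set $R$ of $2$ colors disjoint from $Q$. After removing $R$, the lists of $a,b,c$ have size at least $6$ and their union has size $9$. By Hall's Theorem, we can color this triangle avoiding $R$.

Give $R$ to $v_1$ and $v_4$, and give $Q$ to $v_2$ and $v_5$. Add one more color to each of $v_1,v_5,v_2,v_4$, in this order. This is possible because the vertex and its neighbors currently use at most $10,10,8,9$ colors, respectively. The neighbors of $v_3$ now use at most $8$ colors, so $v_3$ can be colored too. We have colored $G$, a contradiction.
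\end{proof}

\section{Proof of Lemma \ref{six}}

In this section, $G$ is the minimum counterexample for $\Delta=6$. We use Lemma \ref{ek} throughout. We write $\vee$ for the join of graphs. Recall that a graph on at most six vertices is $3$-colorable unless it contains $K_4$ or the wheel $K_1\vee C_5$.

\begin{claim}\label{wheel}
The graph $G$ contains no $K_2\vee C_5$. Consequently, the neighborhood of every plain vertex is $3$-colorable.
\end{claim}

\begin{proof}
Suppose that $G$ contains $K_2\vee C_5$, with cycle $x_1\dots x_5$. This cycle has no chord, by Lemma \ref{ek}. Color the rest of $G$ from $[0,11)$, giving each vertex a set of measure $2$. Each $x_i$ has a list of size at least $7$, so any two lists share at least $3$ colors. Give $2$ common colors to $x_1,x_3$ and $1$ further common color to $x_2,x_4$. Complete the cycle greedily. It uses at most $7$ colors, leaving $4$ for the $K_2$. Hence $\chi_f(G)\le11/2$, a contradiction.
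\end{proof}

Fix an independent set $I$ of maximum weight. The \emph{surplus} of $z\in I$ is
\[
s(z)=M(z)w(z)-\sum_{a\in A_z}\phi(a)w(a).
\]
A \emph{link} is a clique vertex $b$ with $j(b)=2$, and its \emph{ends} are its two neighbors in $I$. It is \emph{single} if $\phi(b)=1$ and \emph{double} if $\phi(b)=2$. One end of a single link is its mate, which we call its \emph{home}. Both ends of a double link are outer neighbors. Lemma \ref{six} is equivalent to
\begin{equation}\label{goal}
\sum_{b\text{ a link}}\phi(b)w(b)\le\sum_{z\in I}s(z).
\end{equation}

A double link with ends $z,z'$ has no neighbor in $A_z\cup A_{z'}$. Also, double links with the same ends are pairwise nonadjacent. So \eqref{exchange} holds for their total weight, and we treat them as one link from now on. A single link with home $z$ and other end $z'$ has at most one neighbor in $A_{z'}$, and it is adjacent to no outer neighbor of $z$.

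We will apply \eqref{exchange} once to each single link and twice to each double link. In each application, one end \emph{leads} by choosing a set of at most one vertex, and the other end \emph{answers} with one of its \emph{options}. Each end pays the cost of its set. A single link is led by its home, and a double link is led once by each end. The options of $z\in I$ are defined as follows.
\begin{itemize}
\item Suppose that $z$ is a clique vertex with mates $x_1,\dots,x_4$. Put $R_i=\{x_i\}\cap A_z$ and $c_i=c_z(R_i)$, numbered so that $c_1\le c_2\le c_3\le c_4$. The options are $R_1$ and $R_2$.
\item Suppose that $z$ is plain and $A_z$ contains a special vertex $y$. We call $z$ \emph{exceptional}. Let $u$ be the other outer neighbor of $y$. Since $y\in A_z$ and $y$ is special, $w(y)=w(z)$. As costs are nonnegative, every other vertex of $A_z$ is adjacent to $y$. Thus $A_z\subseteq\{y,u\}$. The options are $\{y\}$ and $A_z\setminus\{y\}$.
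\item Any other plain vertex $z\in I$ is \emph{ordinary}. Its options are the color classes, possibly empty, of all proper $3$-colorings of $G[A_z]$.
\end{itemize}
Suppose that $z$ leads the link $b$, whose other end is $z'$. An option $R'$ of $z'$ \emph{answers} $R$ if $R\cup R'\cup\{b\}$ is independent. A vertex $a\in A_z$ not adjacent to $b$ is \emph{bad} for $b$ if no option answers $\{a\}$.

\begin{claim}\label{bad}
The empty set can always be answered. If $a$ is bad for $b$, then one of the following holds.
\begin{enumerate}
\item[(i)] The vertex $z'$ is ordinary, and $a$ has at least three neighbors in $A_{z'}$ if $b$ is double, and at least two if $b$ is single.
\item[(ii)] The vertex $z'$ is exceptional, $b$ is single, and $a$ is a mate of the special vertex in $A_{z'}$.
\end{enumerate}
\end{claim}

\begin{proof}
If $z'$ is a clique vertex, then $b$ is adjacent to none of its mates and $a$ is adjacent to at most one. So there is always an answer. If $z'$ is ordinary, fix a $3$-coloring of $G[A_{z'}]$. Some class contains no neighbor of $b$. If $a$ is bad, then every class contains a neighbor of $a$ or $b$, which gives (i).

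Let $z'$ be exceptional, with $y$ and $u$ as above. The link $b$ is not adjacent to $y$, so $\{y\}$ answers the empty set. A bad vertex $a$ is adjacent to $y$. It is not $u$, since $u$ is adjacent to $z'$. So $a$ is a mate of $y$, and it is not adjacent to $u$. As $A_{z'}\setminus\{y\}$ is not an answer, $b$ is adjacent to $u$ and $u\in A_{z'}$. Hence $b$ is single.
\end{proof}

\begin{claim}\label{double}
Let $z\in I$.
\begin{enumerate}
\item[(i)] Each vertex of $A_z$ is bad for at most one double link at $z$.
\item[(ii)] No clique vertex in $A_z$ is bad for a double link at $z$.
\item[(iii)] Two adjacent vertices of $A_z$ are never bad for the same double link at $z$.
\end{enumerate}
\end{claim}

\begin{proof}
A vertex of $A_z$ has at most five neighbors besides $z$. Distinct double links at $z$ have distinct other ends $z'$, and the sets $A_{z'}$ are disjoint. So (i) follows from Claim \ref{bad}.

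For (ii), let $a\in A_z$ be a clique vertex. If $z$ is a mate of $a$, then no mate of $a$ lies in $A_{z'}$. Otherwise, $A_{z'}$ contains at most one mate and at most one outer neighbor of $a$. Either way, $a$ has at most two neighbors in $A_{z'}$.

For (iii), suppose that adjacent vertices $a_1,a_2$ are both bad. Then $z'$ is ordinary, $|A_{z'}|\le5$, and neither of the graphs $G[A_{z'}\cup\{a_i\}]$ is $3$-colorable. Suppose that one of them, say the first, contains $K_1\vee C_5$. Since $a_1$ is adjacent to $z$ and $a_2$, the hub $h$ is not $a_1$. So the six neighbors of $h$ are $z'$, $a_1$, and the other four vertices of $A_{z'}$. These four span no triangle, because $z'$ is plain. Hence $\{h\}$ is an option that answers $\{a_2\}$, a contradiction.

Thus each $a_i$ is adjacent to all vertices of a triangle $T_i\subseteq A_{z'}$. The two triangles intersect. If they share exactly one vertex, it has degree at least $7$. If they share exactly two, these two vertices are joined to a $5$-cycle through $z',a_1,a_2$, contrary to Claim \ref{wheel}. If $T_1=T_2$, then $z'$ has three neighbors in the $5$-clique $T_1\cup\{a_1,a_2\}$, contrary to Lemma \ref{ek}.
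\end{proof}

\begin{claim}\label{single}
Let $z\in I$ be a clique vertex, and let $U$ be the set of its outer neighbors in $A_z$.
\begin{enumerate}
\item[(i)] A plain vertex of $U$ is bad for at most two single links with home $z$.
\item[(ii)] If $U$ consists of two adjacent vertices, not both plain, then they are never both bad for the same single link with home $z$.
\end{enumerate}
\end{claim}

\begin{proof}
The single links with home $z$ have distinct other ends, so (i) follows from Claim \ref{bad} and the degree bound. For (ii), let $U=\{u,u'\}$, where $u$ is a clique vertex. Its outer neighbors are $z$ and $u'$, so it has at most one neighbor in $A_{z'}$. Thus $u$ is not bad if $z'$ is ordinary. If $z'$ is exceptional, then $u$ and $u'$ cannot both be mates of its special vertex, since $u'$ is an outer neighbor of $u$.
\end{proof}

\begin{claim}\label{pay}
Every $z\in I$ can choose its leads without using a bad vertex, and then answer any leads that use no bad vertex, at a total cost of at most $s(z)$.
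\end{claim}

\begin{proof}
We distinguish three cases.

\medskip\noindent
{\bf Case 1:} $z$ is a clique vertex. Let $U$ be as in Claim \ref{single}. Then $\phi(u)=4$ for plain $u\in U$, and $\phi(u)=3$ for every other $u\in U$. An independent subset of $U$ remains independent when $R_1$ is added, so its weight is at most $c_1$.

Let $n$ be the number of single links with home $z$. Each of them is a mate $x_i$ with $c_i=w(z)$. We lead these links with $\emptyset$ unless stated otherwise. Leading one of them with $u\in U$ instead saves $w(u)$. Call the other links at $z$ \emph{outer links}. We lead a double outer link with $R_1$ unless stated otherwise, which is allowed by Claim \ref{double}(ii). So each outer link costs at most $c_1+c_2$.

Since $s(z)=(M(z)-8)w(z)+2\sum_i c_i-\sum_{u\in U}\phi(u)w(u)$, we must show that
\begin{multline}\label{budget}
\sum_{u\in U}\phi(u)w(u)-(\text{savings})+(\text{cost of outer links})\\
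\le(M(z)-8)w(z)+\sum_{i=1}^4c_i+\sum_{x_i\text{ not a link}}c_i .
\end{multline}
If $U=\emptyset$, or if $U$ is independent and there is no outer link, then the left side is at most $2(c_1+c_2)$, as required. Two subcases remain.

\smallskip\noindent
{\bf Subcase 1.1:} $U=\{u\}$ and there is one outer link $b$. The right side of \eqref{budget} is at least $c_1+c_2+(6-n)c_1$. If $u$ is plain, lead $\max\{n-2,0\}$ single links with $u$, using Claim \ref{single}(i). Then \eqref{budget} holds. If $u$ is a clique vertex and $n\le3$, no savings are needed.

If $u$ is a clique vertex and $n=4$, then every $c_i$ equals $w(z)$, and the right side is at least $4w(z)$. If $b$ is single, the left side is $3w(u)+w(z)$. If $b$ is double, lead it with $u$, using Claim \ref{double}(ii). The left side is then $2w(u)+2w(z)$. Both values are at most $4w(z)$.

\smallskip\noindent
{\bf Subcase 1.2:} $U$ consists of two adjacent vertices. There is no outer link. If both vertices are plain, then $z$ is special, and the right side of \eqref{budget} is at least $(10-n)c_1$. By Claim \ref{single}(i), we can lead $\max\{n-2,0\}$ single links with a vertex of $U$. The left side is then at most $(10-n)c_1$.

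Otherwise, by Claim \ref{single}(ii), we can lead each of the $n\le4$ single links with a vertex of $U$. The left side is then at most $(8-n)c_1$, and the right side is at least this large.

\medskip\noindent
{\bf Case 2:} $z$ is exceptional, with special vertex $y\in A_z$. There are at most four links at $z$. Lead every double link with $y$. This costs nothing and is allowed by Claim \ref{double}(ii). The answers cost at most
\[
4c_z(A_z\setminus\{y\})\le12w(z)-7w(y)-4w(A_z\setminus\{y\})=s(z).
\]

\medskip\noindent
{\bf Case 3:} $z$ is ordinary. Put $\sigma=3w(z)-w(A_z)$, so that $s(z)\ge4\sigma$. In any $3$-coloring of $G[A_z]$, the costs of the three classes sum to $\sigma$. Hence $\sigma\ge0$ and every option costs at most $\sigma$. Let $d$ be the number of links at $z$. Then $|A_z|\le6-d$. The vertex $z$ answers $d$ times and leads at most $d$ times, always on double links.

\smallskip\noindent
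{\bf Subcase 3.1:} $G[A_z]$ is bipartite. Choose a bipartition $(P,Q)$ with $|P|$ minimum. Then
\[
4\sigma=4w(z)+4c_z(P)+4c_z(Q).
\]
Always answer with $\emptyset$, and lead as follows, using Claim \ref{double}.
\begin{itemize}
\item If $d\le2$, lead with $\emptyset$. The total cost is at most $4w(z)$.
\item If $d=3$, then $|P|\le1$. Lead with $\emptyset$ on one link, namely the one for which the vertex of $P$ is bad if there is such a link. Lead with $P$ on the others. The total is at most $4w(z)+2c_z(P)$.
\item If $d=4$ and $P=\emptyset$, lead with $\emptyset$, for a total of at most $8w(z)$. If $d=4$ and $P\ne\emptyset$, then $P$ and $Q$ are adjacent single vertices. Lead each link with one that is not bad. The total is at most $4w(z)+4\max\{c_z(P),c_z(Q)\}$.
\item If $d=5$, then $P=\emptyset$ and $|Q|\le1$. As for $d=3$, lead with $\emptyset$ on one link and with $Q$ on the others. The total is at most $6w(z)+4c_z(Q)$.
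\item If $d=6$, then $A_z=\emptyset$. Lead with $\emptyset$, for a total of at most $12w(z)$.
\end{itemize}
In each case, the total is at most $4\sigma$.

\smallskip\noindent
{\bf Subcase 3.2:} $G[A_z]$ is not bipartite. Then $d\le3$, and we may assume that $d\ge1$. If $d=3$, then $A_z$ is a triangle, whose vertices have costs $\gamma_1\le\gamma_2\le\gamma_3$ summing to $\sigma$. By Claim \ref{double}(iii), each link can be led with one of the two cheapest vertices. The total cost is at most $3\gamma_2+3\gamma_3\le4\sigma$.

If $d\le2$, it suffices to lead each link with a one-vertex option that is not bad, since $z$ then pays for at most four options. As $|A_z|\le5$ and $G[A_z]$ is not bipartite, some option is a single vertex $a$. Every odd cycle in $G[A_z]$ passes through $a$. If $a$ has at least three neighbors in $A_z$, then it has at most two in any other $A_{z'}$, so it is never bad. Otherwise, $a$ has exactly two neighbors in $A_z$, and every odd cycle also passes through either one of them, say $a'$. Then $\{a'\}$ is an option as well. By Claim \ref{double}(iii), for each link one of $a,a'$ is not bad.
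\end{proof}

\begin{proof}[Proof of Lemma \ref{six}]
Choose all leads and answers as in Claim \ref{pay}. This applies \eqref{exchange} exactly $\phi(b)$ times to each link $b$, and charges each $z\in I$ at most $s(z)$. Adding these inequalities gives \eqref{goal}.
\end{proof}

\end{document}
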